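\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{\bf Optimal Interactive Release of Sparse Queries\\ with Pure Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We study how accurately a private curator holding $n$ records can answer $k$ adaptively chosen linear queries, each nonzero on at most $m$ elements of a possibly infinite universe. Blum and Roth gave a fast $(\eps,\delta)$-differentially private mechanism for this task. We give one with $\delta=0$, error $O(\sqrt{\log m\log k/(\eps n)})$, and running time $O(m)$ per query. Even on a finite universe, this rate was previously known under pure privacy only for queries given in advance. We then determine the optimal error up to a constant factor: for sparse queries whenever $m\ge\log^3k$ or $k$ is polynomial in $\eps n$, and for arbitrary queries on a finite universe in every regime. For large $m$, sparse queries are exactly as hard as a universe of size $m$. For small $m$, adaptivity makes them harder by a logarithmic factor.
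\end{abstract}

\section{Introduction}
A database is a collection of $n$ records from a universe $\X$, and a linear query asks for the average of a function $q:\X\to[0,1]$ over those records. An interactive mechanism receives such queries one at a time, and must answer each before seeing the next while keeping the whole conversation differentially private. The general mechanisms for this problem pay for the size of $\X$ in both time and accuracy.

Blum and Roth \cite{BR11} showed that neither payment is needed for \emph{$m$-sparse} queries, which are nonzero on at most $m$ elements. Their interactive mechanism is $(\eps,\delta)$-differentially private, spends time $\tilde O(m/\alpha^2)$ per query, and answers $k$ queries with error
\[
\alpha=O\left(\frac{(\log m)^{1/4}(\log(1/\delta)\log k)^{1/2}}{(\eps n)^{1/2}}\right).
\]
This bound says nothing about \emph{pure} privacy, where $\delta=0$. There the standard analysis of interactive mechanisms gives error of order $n^{-1/3}$. Fitzsimons \cite{Fit26} and Zou \cite{Zou26} recently reached $n^{-1/2}$ under pure privacy, but their mechanisms need all the queries in advance, and their error grows with $|\X|$. In this paper we remove both restrictions, and then ask for the exact optimal error.

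\subsection{Results}
Our first result is a fast mechanism.

\begin{theorem}[Informal, some parameters hidden]\label{thm:intro1}
On any universe, there is an $(\eps,0)$-differentially private interactive mechanism that takes time $O(m)$ per query and answers $k$ adaptively chosen $m$-sparse queries with error
\[
\alpha=O\left(\sqrt{\frac{\log m\,\log k}{\eps n}}\right).
\]
If $\delta>1/m$ is allowed, then $\log m$ can be replaced by $\sqrt{\log m\log(1/\delta)}$.
\end{theorem}

Theorem~\ref{thm:fast} is the full statement. Taking $m=|\X|$ gives, to our knowledge, the first interactive pure private mechanism for general linear queries with the square-root rate.

To state the sharp bounds, assume $\eps\le1\le\eps n$. Let $\alpha^*$ be the least error that an $(\eps,0)$-private mechanism can guarantee with probability $9/10$ on $k$ adaptive queries.

\begin{theorem}[Sparse queries]\label{thm:sparse}
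Let the queries be $m$-sparse, let the universe be infinite, and put $d=\min\{\eps n,k\}$.
\begin{enumerate}
\item[(a)] If $m\ge d$, then
\[
\alpha^*=\Theta\left(\frac1{\eps n}\min\left\{d,\ \sqrt{d\,\log\frac{2m}d\,\log\frac{2k}d}\right\}\right).
\]
\item[(b)] If $m<d$, and either $m\ge\log^3k$ or $k\le d^{O(1)}$, then
\[
\alpha^*=\Theta\left(\frac1{\eps n}\cdot\log\frac{2d}m\cdot\min\left\{m,\ \sqrt{m\log\frac{2k}m}\right\}\right).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Finite universes]\label{thm:finite}
For arbitrary linear queries on a universe of size $N$, and with $d=\min\{\eps n,k,N\}$,
\[
\alpha^*=\Theta\left(\frac1{\eps n}\min\left\{d,\ \sqrt{d\,\log\frac{2N}d\,\log\frac{2k}d}\right\}\right).
\]
The lower bound holds even if the queries are given in advance.
\end{theorem}

The mechanisms behind these two theorems take time polynomial in $m$ (or $N$) and $\log k$ per query. Theorem~\ref{thm:finite} sharpens both logarithms in the offline bounds of \cite{Fit26,Zou26}. It also shows that on a finite universe, adaptivity does not increase the worst-case error by more than a constant factor.

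One might expect $m$-sparse queries always to behave like a universe of size $m$. Part (a) confirms this for large $m$, and part (b) refutes it for small $m$. For example, let $m=\sqrt k$ and $\eps n\ge k$. A noisy histogram answers any fixed stream of queries with error $O(\sqrt{m\log k}/(\eps n))$, while an adaptive analyst can force error $\Omega(\sqrt m\log^{3/2}k/(\eps n))$.

One corner is not settled: $m<\min\{d,\log^3k\}$ with $k$ superpolynomial in $\eps n$. There the lower bound in (b) still holds, but we prove the upper bound only with $\log k$ in place of $\log(2d/m)$.

\subsection{Techniques}
Our privacy analysis builds on an idea of Zou \cite{Zou26}. If the log-likelihood of every transcript has second derivative bounded below, then adding very sparse noise to the input histogram yields pure privacy. In \cite{Zou26} the curvature bound grows with the number of rounds, and an interactive mechanism has $k$ rounds. We use a second secret noise variable to bound the curvature by the number of \emph{updates}, and even by the number of updates that involve the element in question. The result is a pure private sparse vector technique whose noise grows as the square root of that number. Combined with an online learner, it gives Theorem~\ref{thm:intro1}.

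For the sharp bounds we use far more input noise than the answers can tolerate, and then remove it with a cascade of further learners, each correcting the one before. When $m$ is small, we also sort the elements by how much privacy they have spent. A randomized choice of which elements to update keeps the worn ones from paying for errors on the fresh ones.

The lower bound for small $m$ repeats a reconstruction attack. After each round the analyst keeps the elements that were reconstructed incorrectly, hides them among elements that look the same, and attacks again.

\subsection{Related Work}
Differential privacy is due to Dwork, McSherry, Nissim and Smith \cite{DMNS06}. Our mechanisms follow the test-and-update pattern of Hardt and Rothblum \cite{HR10} and Gupta, Roth and Ullman \cite{GRU12}, with the $p$-norm learner of \cite{GLS01,Gen03}. Assigning table slots to elements only when needed comes from Blum's infinite attribute model \cite{Blu90} and from \cite{BR11}. For $\delta>0$, the factor $\sqrt{\log|\X|\log(1/\delta)}$ in the sample complexity is known to be the right one for dense queries \cite{LT24}, so the new content of Theorem~\ref{thm:intro1} is mainly the case $\delta=0$.

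The offline square-root rate under pure privacy was conjectured by Nikolov and Ullman \cite{NU21}. It was proved by Fitzsimons \cite{Fit26} and made efficient by Zou \cite{Zou26}. Using the sparse vector technique to fix a few large errors is an idea of Steinke and Ullman \cite{SU16}, iterated in \cite{GKM21}. Our packing bound follows \cite{HT10,Har11}, and reconstruction attacks go back to Dinur and Nissim \cite{DN03}.

Charging each element only for its own updates was introduced, for $\delta>0$, by Kaplan, Mansour and Stemmer \cite{KMS21} and refined by Cohen and Lyu \cite{CL23}. Bun, Steinke and Ullman \cite{BSU17} initiated the comparison of offline, online and adaptive queries. The closest work to Theorem~\ref{thm:sparse}(b) is by Nikolov and Tang \cite{NT26}, who combine such charging with a layered Euclidean learner. For $\delta>0$, they answer adaptive queries within polylogarithmic factors of the $\gamma_2$ norm of the query matrix, which is at most $\sqrt m$ for sparse queries. Our layers are similar in spirit, but give pure privacy and the exact logarithms.

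\section{Preliminaries}\label{sec:prelim}
A database is a vector $D\in\mathbb N^{\X}$ with $\|D\|_1\le n$, where $n$ is public. The value of a query $q\in[0,1]^{\X}$ is $\ip qD/n$. A sparse query is presented as the list of its nonzero entries, and $q|_U$ denotes $q$ with the entries outside $U$ set to zero. We assume $0<\eps\le1\le\eps n$. Logarithms are natural, $(y)_+=\max\{y,0\}$, and $C$ denotes a large absolute constant that may vary between uses. Running times count dictionary operations, operations on real numbers, and samples from standard distributions.

\subsection{Utility}
\begin{definition}[Accuracy]
An interactive mechanism is $(\alpha,\beta)$-accurate if, for every database and every analyst, all $k$ answers are within $\alpha$ of the true values with probability at least $1-\beta$.
\end{definition}
As usual, the analyst in this definition may depend on the database. We work with
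\[
f=\eps D,\qquad \nu=\eps n,
\]
so that $\|f\|_1\le\nu$. From now on \emph{error} $A$ means additive error $A$ in $\ip qf$, which corresponds to $\alpha=A/\nu$.

\subsection{Differential Privacy}
\begin{definition}[Differential Privacy \cite{DMNS06}]
A mechanism is $(\eps,\delta)$-differentially private if, for every analyst, every $D,D'$ with $\|D-D'\|_1\le1$, and every set $S$ of transcripts, $\Pr_D[S]\le e^\eps\Pr_{D'}[S]+\delta$.
\end{definition}

Our mechanisms consist of components with independent randomness. We include the outputs of all components in the transcript, and the instructions given to a component are determined by the transcript so far. The likelihood of a fixed transcript is then a product with one factor for each component, and one for the analyst that does not involve $f$.

\begin{definition}[Cost]
A component has \emph{cost} $\gamma$ if, for every transcript, the logarithm of its factor is $\gamma$-Lipschitz in $f$ with respect to $\ell_1$.
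\end{definition}
Costs add, and total cost $1$ implies $(\eps,0)$-privacy. Total cost $O(1)$ is enough, since we can run on $f/C$ and multiply the answers by $C$.

A table of $N$ \emph{slots} assigns a slot to an element when that element is first needed. For a fixed transcript the assignment is fixed, so for privacy the table is simply a universe of size $N$. For accuracy, we regard the noise of all slots as drawn in advance, and put $f=0$ on slots that are never assigned. The mechanism halts if a table overflows or a stated limit is exceeded. Halting is determined by the transcript and does not affect privacy. In accuracy proofs we follow the run through its first halt, and show that with the stated probability there is none.

\begin{lemma}\label{lem:simple}
Each of the following errors is achievable at cost $1$ for adaptive queries: $\nu$; $O(k)$ with probability $9/10$; $O(N)$ with probability $9/10$ on a universe of size $N$; and $m(1+\log(k/\beta))$ with probability $1-\beta$ for $m$-sparse queries.
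\end{lemma}
\begin{proof}
For the first, answer $0$. For the second, draw $z\in\mathbb R^k$ with density proportional to $e^{-\|z\|_\infty}$ and add $z_t$ to the $t$-th answer \cite{SU16}; here $\E\|z\|_\infty=k$. For the others, answer from $f+z$, where $z$ has independent standard Laplace entries. Then $\E\|z\|_1=N$. For sparse queries $km$ slots suffice. With $\lambda=\log(k/\beta)$, every error is at most $m\lambda+\sum_x(|z(x)|-\lambda)_+$, and the sum has mean $m\beta$. Markov's inequality gives the claims.
\end{proof}

\section{A Fast Pure Private Algorithm for Sparse Queries}\label{sec:fast}
We first define the data structure on which all our private tests are run.

\begin{definition}[Monitor Data Structure]
A \emph{monitor} has $N$ slots and parameters $\gamma,B>0$, $\Gamma\ge1/2$ and $\Lambda\ge2$. Its slots form a single group (a \emph{global} monitor) or $N$ singleton groups (an \emph{individual} monitor). A vector $v\in[-1,1]^N$ \emph{charges} the group $g$ the amount $\chi_g(v)=\max_{x\in g}|v(x)|$. Put
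\[
\sigma=2\sqrt{\Lambda(B+\Gamma)}/\gamma,\qquad s=2\Lambda/\gamma .
\]
The monitor draws independent secret values $h(x)$ for each slot and $G(g)$ for each group, with
\[
\Pr[h(x)=si]\propto e^{-\Lambda|i|}\quad(i\in\mathbb Z),\qquad
\Pr[G(g)=i]\propto e^{-\Gamma i}\quad(i=0,1,\dots).
\]
It supports two operations.
\begin{enumerate}
\item \textsc{Select} receives finitely many options $(v_o,\tau_o)\in[-1,1]^N\times\mathbb R$, and returns $o$ with probability proportional to the weight
\[
\exp\Big(\frac{\ip{v_o}{f+h}-\tau_o}{\sigma}-\sum_g\chi_g(v_o)G(g)\Big).
\]
Only the selected vector is charged.
\item \textsc{Measure} receives $v$, charges it, and returns $\ip v{f+h}+\mathcal N(0,\sigma^2)$.
\end{enumerate}
The caller must ensure that no group is ever charged more than $B$ in total. In an \emph{unsmoothed} monitor, $h=0$ and $\sigma$ is a free parameter.
\end{definition}

We will always offer the \emph{null} option $(0,0)$, which is free. Any other outcome is an \emph{alarm}.

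\begin{theorem}\label{thm:monitor}
A monitor has cost $\gamma$. The likelihood factor $F$ of an unsmoothed monitor satisfies $\partial_x^2\log F\ge-2(B+\Gamma)/\sigma^2$ for every $x$, where $\partial_x=\partial/\partial f(x)$. An unsmoothed monitor that never calls \textsc{Measure} has cost $3(B+\Gamma)/\sigma$.
\end{theorem}
\begin{proof}
Fix a transcript and a slot $x$ in a group $g$. Let $P$ be the likelihood of the monitor's outputs given $h$ and $G$, so that $F=\E P$. Write $\tilde\E[Y]=\E[PY]/F$ for posterior expectation. The function $P$ and its first two derivatives are bounded, so we may differentiate under the expectation. Let $B_1$ and $B_2$ be the total charges to $g$ from selections and from measurements. Define
\[
H=\sum_{\text{calls to \textsc{Select}}}\ \sum_o\Pr[o\mid h,G]\,\chi_g(v_o).
\]

Suppose that $G(g)$ is increased by one. The product of the selected weights is multiplied by $e^{-B_1}$. Each normalizing sum is multiplied by
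\[
\sum_o\Pr[o\mid h,G]e^{-\chi_g(v_o)}\le\exp\Big(-\tfrac12\sum_o\Pr[o\mid h,G]\chi_g(v_o)\Big),
\]
because $e^{-y}\le1-y/2$ on $[0,1]$. So $P$ is multiplied by at least $e^{H/2-B_1}$, while the prior probability is multiplied by $e^{-\Gamma}$. Summing over the noise gives $F\ge e^{-B_1-\Gamma}\E[Pe^{H/2}]$. By Jensen's inequality,
\begin{equation}\label{eq:hazard}
\tilde\E H\le2(B_1+\Gamma).
\end{equation}

A selection contributes $-\mathrm{Var}_o(v_o(x))/\sigma^2$ to $\partial_x^2\log P$, and a measurement contributes $-v(x)^2/\sigma^2$. Hence $\partial_x^2\log P\ge-(H+B_2)/\sigma^2$. Since $\partial_x^2\log F$ equals $\tilde\E\,\partial_x^2\log P$ plus a variance, \eqref{eq:hazard} gives
\[
\partial_x^2\log F\ge-\rho,\qquad\text{where }\rho=2(B+\Gamma)/\sigma^2 .
\]
If there are no measurements, then also $|\partial_x\log P|\le(B+H)/\sigma$. This proves both statements about unsmoothed monitors.

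The last step is a lattice version of Zou's smoothing principle \cite{Zou26}. Shifting $h(x)$ by $\pm s$ changes its prior probability by a factor of at most $e^\Lambda$. With Taylor's theorem, this gives
\[
\Lambda\ge\log F(f\pm se_x)-\log F(f)\ge\pm s\,\partial_x\log F(f)-\rho s^2/2 .
\]
Therefore $|\partial_x\log F|\le\Lambda/s+\rho s/2=\gamma$.
\end{proof}

For accuracy proofs, recall that \textsc{Select} can be simulated by adding an independent standard Gumbel variable to each log-weight and taking the largest. The difference of two such variables exceeds $y$ with probability at most $e^{-y}$. Our first use of the monitor reduces the universe to a small table.

\begin{lemma}[Gate]\label{lem:gate}
Let $A>0$ and $\beta\le1/2$. At cost $1/2$, one can maintain a growing set $S$ so that the following holds with probability $1-\beta$. Always $|S|\le m\min\{k,\nu/A\}$, and after $q_t$ is processed, $\ip{q_t|_{\X\setminus S}}f\le A+E$. Here one may take either
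\[
\text{(a)}\ \ E=O\big((1+\nu/A)\log(k/\beta)\big)\qquad\text{or}\qquad\text{(b)}\ \ E=O\big(\log^2(km/\beta)\big).
\]
\end{lemma}
\begin{proof}
Use an unsmoothed monitor with $\sigma=6(B+\Gamma)$, and let $\lambda=\log(4k/\beta)$. On query $q_t$, put $v=q_t|_{\X\setminus S}$ and offer the null option and $(v,A+\sigma\lambda)$. On an alarm, add the support of $v$ to $S$. For (a), use a global monitor, which needs no table, with $B=1+\nu/A$ and $\Gamma=1$; halt after more than $\nu/A$ alarms. For (b), use an individual monitor on $km$ slots with $B=1$ and $\Gamma=\log(2km/\beta)$.

With probability $1-\beta$, all Gumbel differences and $\|G\|_1$ are at most $\lambda$. Then a null outcome implies $\ip vf\le A+3\sigma\lambda$, and an alarm implies $\ip vf\ge A$. The vectors that cause alarms have disjoint supports, so there are at most $\nu/A$ of them.
\end{proof}

Algorithm~\ref{alg:tracker} is our learner. With each query it receives a public \emph{baseline} estimate $c_t$, which it tries to improve. An alarm charges at most $2$ to each group that meets the support of the query.

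\begin{algorithm}[ht]
\caption{The Tracker for $m$-sparse queries. It uses a monitor and parameters $p\ge2$, $\Delta>0$, and $\theta,\lambda\ge0$. Its state is a vector $\xi$, initially $0$, and $\Phi(\xi)=\Delta\|\xi\|_p^2/(2(p-1)m^{2/p})$.}\label{alg:tracker}
\textbf{Tracker}$(q_t,c_t)$:
\begin{enumerate}
\item \textbf{Let} $\hat a_t=c_t+\ip{q_t}{\nabla\Phi(\xi)}$.
\item \textsc{Select} among the null option and $(bq_t,\ b\hat a_t+\theta+\Delta+\sigma\lambda)$ for $b=\pm1$.
\item \textbf{If} the outcome is null, \textbf{output} $a_t=\hat a_t$.
\item \textbf{Else} let $\xi\leftarrow\xi+bq_t$ and \textbf{output} $a_t=\textsc{Measure}(q_t)$.
\end{enumerate}
\end{algorithm}

Draw in advance three Gumbel variables and one standard normal variable for each query. Let $\zeta_t$ be the largest among the differences of the former and the absolute value of the latter. Then $\Pr[\zeta_t>y]=O(e^{-y})$. Put
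\[
Z=\sigma\sum_{t\le k}(\zeta_t-\lambda)_+,\qquad\text{so that}\qquad\E Z=O(\sigma ke^{-\lambda}).
\]

\begin{lemma}\label{lem:tracker}
The answers of the Tracker satisfy
\begin{equation}\label{eq:trackerr}
|a_t-\ip{q_t}{f+h}|\le\theta+\Delta+\sigma(2\lambda+\|G\|_1)+\sigma(\zeta_t-\lambda)_+ .
\end{equation}
If $c_t=\ip{q_t}{f+h+r}+e_t$ for all $t$, and $1/p+1/p'=1$, then the number $T$ of alarms satisfies
\begin{equation}\label{eq:alarms}
T\le\frac{p\,m^{2/p}\|r\|_{p'}^2}{\Delta^2}+\frac2\Delta\Big(Z+\sum_t(|e_t|-\theta)_+\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $y_t=\ip{q_t}{f+h}$. A null outcome implies $|y_t-\hat a_t|\le\theta+\Delta+\sigma(\lambda+\|G\|_1+\zeta_t)$, and a measurement is within $\sigma\zeta_t$ of $y_t$. This gives \eqref{eq:trackerr}.

An alarm with sign $b$ implies $b(y_t-\hat a_t)\ge\theta+\Delta+\sigma(\lambda-\zeta_t)$. Since $\hat a_t-y_t=\ip{q_t}{\nabla\Phi(\xi)+r}+e_t$, we get
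\[
b\ip{q_t}{\nabla\Phi(\xi)+r}\le-\Delta+(|e_t|-\theta)_++\sigma(\zeta_t-\lambda)_+ .
\]
The function $\frac12\|\cdot\|_p^2$ is $(p-1)$-smooth with respect to $\ell_p$ (see \cite{Gen03}), and $\|q_t\|_p\le m^{1/p}$. Hence $\Phi(\xi+bq_t)\le\Phi(\xi)+b\ip{q_t}{\nabla\Phi(\xi)}+\Delta/2$. So each alarm lowers the potential $\Phi(\xi)+\ip r\xi$ by at least $\Delta/2-(|e_t|-\theta)_+-\sigma(\zeta_t-\lambda)_+$. The potential starts at $0$, and by H\"older's inequality it is at least $-(p-1)m^{2/p}\|r\|_{p'}^2/(2\Delta)$. This gives \eqref{eq:alarms}.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:fast}
Let $m\ge2$, $0<\beta\le1/2$ and $0\le\delta\le1/2$, and put $\mu=\min\{\log m,\log(1/\delta)\}$. There is an $(\eps,\delta)$-differentially private interactive mechanism, with running time $O(m)$ per query, that is $(\alpha,\beta)$-accurate for $k$ adaptive $m$-sparse queries with
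\[
\alpha=O\left(\frac{(\mu\log m)^{1/4}\,(\log(k/\beta))^{1/2}}{(\eps n)^{1/2}}\right).
\]
\end{theorem}
\begin{proof}
Let $L=\log(k/\beta)$ and $A=(\nu L\sqrt{\mu\log m})^{1/2}$, so that $\nu L/A=O(A)$. We want error $O(A)$. If $A\ge\nu$ or $m\le\nu/A$, then Lemma~\ref{lem:simple} gives this. Otherwise run the gate of Lemma~\ref{lem:gate}(a) with failure probability $\beta/2$. It contributes error $O(A)$, and $S$ fits in a table of $N=m^2$ slots.

Pass $q_t|_S$ to a Tracker with $c_t=0$, $p=2+\log m$, $\Delta=A$ and $\theta=\lambda=CL$. Halt after more than $T_0=e^2p\nu^2/A^2$ alarms. Use a global monitor with $B=2T_0+2$ and $\Gamma=1$, chosen as follows.
\begin{itemize}
\item If $\mu=\log m$, take $\gamma=1/2$ and $\Lambda=2\log(2N)$. Then $\E e^{|h(x)|/8}\le1+4e^{-\Lambda/2}=1+2/N$, and so $\E e^{\|h\|_1/8}\le e^2$.
\item Otherwise take an unsmoothed monitor with $\sigma^2=64(B+1)\mu$.
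\end{itemize}
In both cases $\sigma=O(\sqrt{\mu T_0})=O(A/L)$. With probability $1-\beta/2$, the quantities $\|h\|_1$, $\|G\|_1$ and all $\zeta_t$ are at most $CL$. Apply \eqref{eq:alarms} with $r=-f$ and $e_t=-\ip{q_t|_S}h$. Since $m^{2/p}\le e^2$ and $\|f\|_{p'}\le\nu$, there are at most $T_0$ alarms. By \eqref{eq:trackerr}, the error is $O(A)$.

In the first case the total cost is $1$, so the mechanism is $(\eps,0)$-private. In the second, fix $x$ and an analyst. Let $F_y$ be the density of the transcript when the gate reads $f$ and the Tracker reads $f+ye_x$. By Theorem~\ref{thm:monitor}, $\log F_y+\rho y^2/2$ is convex in $y$, where $\rho=1/(32\mu)$. So for $y=\pm\eps$ and $\omega>1$,
\[
F_y^\omega F_0^{1-\omega}\le e^{\rho\eps^2\omega(\omega-1)/2}F_{\omega y}.
\]
Integrate, take $\omega=1/(2\rho\eps)\ge2$, and apply Markov's inequality. Under $F_y$, the event $F_y>e^{\eps/2}F_0$ then has probability at most $e^{-1/(16\rho)}=\delta^2\le\delta/2$. Changing the gate's input costs a further factor $e^{\eps/2}\le2$. This gives $(\eps,\delta)$-privacy.

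Finally, a coordinate of $\nabla\Phi(\xi)$ depends only on that coordinate of $\xi$ and on $\sum_x|\xi(x)|^p$. We maintain this sum and draw $h(x)$ when slot $x$ is assigned, so each query takes time $O(m)$.
\end{proof}

\subsection{Applications to Conjunctions}
On $\{0,1\}^r$, there are at most $r^t$ monotone conjunctions of $r-t$ variables, and each is $2^t$-sparse. Blum and Roth release these with $\delta>0$. Theorem~\ref{thm:fast} gives a pure private version.

\begin{corollary}
For $t\ge1$, all such conjunctions can be released with $(\eps,0)$-privacy and $(\alpha,\beta)$-accuracy, using $O((2r)^t)$ operations after the database is read, provided that $n\ge Ct(t\log r+\log(1/\beta))/(\eps\alpha^2)$.
\end{corollary}

\section{Optimal Error via Layered Corrections}\label{sec:optimal}
In this section we prove the upper bounds in Theorems~\ref{thm:sparse} and~\ref{thm:finite}. Each mechanism combines a constant number of the results below. Each of those results can be given any small constant failure probability at the price of a constant factor.

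For a table of $N$ slots and a real number $0<u\le\min\{N,k\}$, define
\[
\Lambda_u=\log\frac{e^2N}u,\qquad L_u=\log\frac{e^2k}u,\qquad A_u=\sqrt{u\Lambda_uL_u},\qquad T_u=\frac u{L_u},
\]
and the norm $\|r\|_{(u)}=\max\{\|r\|_1,\sqrt{u/\Lambda_u}\,\|r\|_2\}$. We record three facts. First, for $p=\Lambda_u$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
N^{1/p}\|r\|_{p'}\le N^{1/p}\|r\|_1^{1-2/p}\|r\|_2^{2/p}\le(N\Lambda_u/u)^{1/p}\|r\|_{(u)}\le e^2\|r\|_{(u)} .
\end{equation}
Second, for $u'\le u$, both $\Lambda_{u'}/\Lambda_u$ and $L_{u'}/L_u$ lie between $1$ and $1+\log(u/u')$. Hence
\begin{equation}\label{eq:scale}
A_{u'}\le\sqrt{u'/u}\,\big(1+\log(u/u')\big)A_u\le2A_u,\qquad A_{u'}T_{u'}\ge(u'/u)^2A_uT_u .
\end{equation}
Third, let $\|h\|_*=\|h\|_1+\sqrt N\|h\|_2$, which dominates every $\|h\|_{(u)}$. The noise of a monitor has $\E|h(x)|^i=O(s^ie^{-\Lambda})$ for $i=1,2$. Therefore
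\begin{equation}\label{eq:noise}
\E\|h\|_*=O(Ne^{-\Lambda/4}/\gamma),\qquad\text{and also}\qquad\E\|G\|_1\le3Ne^{-\Gamma}.
\end{equation}

\subsection{Finite Universes}
\begin{definition}[Close Estimates]
Estimates $c_1,\dots,c_k$ are \emph{$(u,\theta)$-close} if $c_t=\ip{q_t}{f+r}+e_t$ for some $r$ and $e_t$ with
\[
\|r\|_{(u)}\le u\qquad\text{and}\qquad\sum_t(|e_t|-\theta)_+\le A_uT_u .
\]
\end{definition}
Close estimates may still be far from correct, because of $r$ or because of a few large $e_t$. The next lemma removes both defects.

\begin{lemma}[Repair]\label{lem:repair}
Let $0<\kappa\le1/2$. There is an online procedure of cost $\kappa$ that, outside an event of probability $\kappa$, turns $(u,\theta)$-close estimates into answers with error $\theta+O(A_u/\kappa^2)$. If $u=k\ge2$, no assumption on the estimates is needed.
\end{lemma}
\begin{proof}
We first describe one step. Suppose $T_u\ge1$, and let $u'=u/64$ and $\ell=\log(64/\kappa)$. Run a Tracker on the given baseline, with sparsity $N$, the given $\theta$, and
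\[
p=\Lambda_u,\qquad\Delta=A_u,\qquad\lambda=C\ell L_u .
\]
Halt after more than $T_0=(4e^4+4)T_u$ alarms. Use a global monitor with $\gamma=\kappa$, $B=2T_0+2$, $\Gamma=1$ and $\Lambda=C\ell\Lambda_u$. Then $\sigma=O(\sqrt\ell A_u/(\kappa L_u))$, and so $\sigma k/(A_uT_u)=O(\sqrt\ell k/(\kappa u))$. By \eqref{eq:noise} and Markov's inequality, for large $C$ we have, with probability $1-\kappa$,
\[
\|h\|_*\le u',\qquad\|G\|_1\le\lambda,\qquad Z\le(u'/u)^2A_uT_u .
\]
Apply \eqref{eq:alarms} with $r-h$ in place of $r$. By \eqref{eq:holder}, there are at most $4e^4\Lambda_uu^2/A_u^2+4T_u=T_0$ alarms. If $u=k$, there are at most $k=2T_u$ alarms for any baseline. By \eqref{eq:trackerr} and \eqref{eq:scale}, the outputs are $(u',\theta+O(\ell^{3/2}A_u/\kappa))$-close.

Now chain such steps, giving the outputs of each to the next as its baseline. Step $j\ge0$ uses $u_j=64^{-j}u$ and $\kappa_j=2^{-j-1}\kappa$. By \eqref{eq:scale}, the total increase in $\theta$ is
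\[
O\Big(\sum_{j\ge0}(j+\log(1/\kappa))^{3/2}\cdot\frac{2^j}\kappa\cdot(1+j)8^{-j}A_u\Big)=O(A_u/\kappa^2).
\]
Stop at the first $v=u_j$ with $T_v<1$. The error beyond the final $\theta$ is then at most $v+A_vT_v\le2A_v\le4A_u$.
\end{proof}

The lemma also applies if the two inequalities defining closeness hold only up to a constant factor $C$, since we can run it on $f/C$ and $c_t/C$. A thresholded histogram supplies the first baseline.

\begin{lemma}\label{lem:start}
Let $d=\min\{\nu,N\}\le k$ and $0<\kappa\le1/2$. At cost $\kappa$, one can release a vector $w$, one slot at a time, such that $\|w-f\|_{(d)}=O(d/\kappa^2)$ with probability $1-\kappa$.
\end{lemma}
\begin{proof}
Let $z$ have independent Laplace entries of scale $1/\kappa$. Let $\tau=\Lambda_d/\kappa$ and $w=(f+z-\tau)_+$. Coordinatewise,
\[
|w-f|\le\min\{f,2\tau\}+(|z|-\tau)_+ .
\]
The first vector has $\ell_1$ norm at most $\min\{\nu,2\tau N\}=O(d/\kappa)$ and entries at most $2\tau$. Its $(d)$-norm is therefore $O(d/\kappa)$ for every $f$. The second has expected $\ell_1$ norm at most $d/\kappa$ and expected squared $\ell_2$ norm at most $2d/\kappa^2$. Apply Markov's inequality.
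\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:finite}]
Lemma~\ref{lem:simple} gives error $O(d)$, which suffices if $k=1$. For error $O(A_d)$, apply Lemma~\ref{lem:repair} with $u=d$, $\theta=0$ and constant $\kappa$. Use the baseline $c_t=0$ if $d=k$, and the baseline $c_t=\ip{q_t}w$ from Lemma~\ref{lem:start} otherwise.
\end{proof}

\subsection{Queries with Large Support}
From now on $d=\min\{\nu,k\}$. The gate leaves a table that is larger than $m$ by some factor $K$. Few slots can take part in many alarms, and the next lemma uses this to shrink the table. For $m\ge d$, put
\[
M=\frac d{L_d\log(e^2m/d)},\qquad A=\frac d{\sqrt M}=\sqrt{d\,L_d\log(e^2m/d)} .
\]

\begin{lemma}[Peeling]\label{lem:peel}
Let $m\ge d$, $C\le K\le M^{10}$ and $\kappa=K^{-1/360}$. For $m$-sparse queries on $N=\lfloor Km\rfloor$ slots, there is a procedure of cost $3\kappa$ with the following guarantee, except with probability $O(\kappa)$. It retires at most $\sqrt K\,m$ slots, and it answers each query, restricted to the slots not yet retired, with error $O(\kappa A)$.
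\end{lemma}
\begin{proof}
Run a Tracker on the restricted queries. Its baseline is $0$ if $d=k$, and otherwise comes from Lemma~\ref{lem:start}. Take
\[
p=\Lambda_d,\qquad\theta=0,\qquad\Delta=\kappa^2A_d,\qquad\lambda=L_d/\kappa,\qquad T_0=\kappa^{-9}T_d .
\]
Retire a slot once it has been in the support of more than $T_0/\sqrt K$ alarms. Use an individual monitor with
\[
\gamma=\kappa,\qquad B=2T_0/\sqrt K+2,\qquad\Lambda=\Lambda_d/\kappa,\qquad\Gamma=\log(2N/L_d).
\]
We have $T_d=M\log(e^2m/d)$ and $M\ge K^{1/10}$. Hence
\[
\Gamma\le\log K+\log(2m/d)+\log T_d\le T_d/M+11\log T_d=O(K^{-1/20}T_d).
\]
Since $K^{-1/20}=\kappa^{18}$, it follows that $B+\Gamma=O(\kappa^9T_d)$ and $\sigma=O(\kappa^3A_d/L_d)$.

Let $u=\kappa^{10}d$. As $\kappa$ is small, \eqref{eq:noise} and Markov's inequality show that, except with probability $O(\kappa)$,
\[
\|h\|_*\le u,\qquad\|G\|_1\le\lambda,\qquad Z\le\kappa^{20}A_dT_d .
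\]
The number of alarms is at most $2T_d$ if $d=k$. Otherwise it is $O(\kappa^{-8}T_d)$, by \eqref{eq:alarms}, \eqref{eq:holder} and Lemma~\ref{lem:start}. In both cases it is at most $T_0$, so at most $\sqrt K\,m$ slots retire.

By \eqref{eq:trackerr} and \eqref{eq:scale}, the outputs are $(u,O(\kappa^2A_d))$-close. Lemma~\ref{lem:repair} turns them into answers with error $O(\kappa^2A_d+A_u/\kappa^2)=O(\kappa^2A_d)$. Finally, $A_d\le A\sqrt{1+\log K}=O(A/\kappa)$.
\end{proof}

We can pass the retired part of each query to a second copy of this procedure, with $\sqrt K$ in place of $K$, and so on. The values of $\kappa$ form a series dominated by its largest term, which gives the following.

\begin{corollary}\label{cor:peel}
Let $m\ge d$, $K\le M^{10}$ and $K_1\ge C$. Answering $m$-sparse queries on at most $Km$ slots reduces to answering their restrictions to a table of at most $K_1m$ slots. The reduction has cost and failure probability $O(K_1^{-1/360})$, and adds error $O(K_1^{-1/360}A)$.
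\end{corollary}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sparse}(a)]
If $M\le C$, the bound $O(d)$ of Lemma~\ref{lem:simple} suffices. Otherwise we need error $O(A)$. There are three cases.
\begin{itemize}
\item If $k\le d^2\le m$, apply Theorem~\ref{thm:finite} to $km\le m^2$ slots, noting that $\log(e^2m^2/d)=O(\log(e^2m/d))$.
\item If $k\le d^2$ and $m<d^2$, then $M=\Omega(d/\log^2d)$. A table of $Km$ slots suffices with $K=k\le M^{10}$.
\item If $k>d^2$, then $d=\nu$ and $\log k=O(L_d)$. Lemma~\ref{lem:gate}(a) has error $A+O(\sqrt ML_d)=O(A)$, and leaves $Km$ slots with $K=\nu/A=\sqrt M$.
\end{itemize}
In the last two cases, apply Corollary~\ref{cor:peel} with constant $K_1$, and then Theorem~\ref{thm:finite}.
\end{proof}

\subsection{Queries with Small Support}
For small $m$ we will use about $\log K$ layers, which we call generations. Testing them separately would add up their errors. Algorithm~\ref{alg:aging} tests them together.

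Let $N=Km$ for an integer $K\ge2$, and let $m\le k$. Put
\[
J=\lceil\log_2K\rceil+C,\qquad L=L_m+2J,\qquad B_0=\lceil m/L\rceil,
\]
where $C$ is an integer. Use an individual monitor with $\gamma=1$, $B=JB_0$, $\Lambda=4J$ and $\Gamma=\log(2KB_0)\le2JB_0$. Define $R=\sigma/\sqrt{B_0}$ and $\eta=R/\sqrt{B_0}$. Then
\[
4J\le R\le7J,\qquad\eta\sigma=\eta^2B_0=R^2 .
\]

\begin{algorithm}[ht]
\caption{The Aging algorithm. When slot $x$ is assigned, it publishes $w_0(x)=f(x)+z(x)$ with standard Laplace $z(x)$. The slot starts with estimate $w(x)=w_0(x)$, generation $j(x)=0$ and counter $a(x)=0$. A slot of generation $J$ is retired.}\label{alg:aging}
\textbf{Aging}$(q)$: repeat the following.
\begin{enumerate}
\item For $0\le j<J$, \textbf{let} $U_j=\{x:q(x)>0,\ j(x)\le j\}$.
\item \textsc{Select} among the null option and, for each $b=\pm1$ and each nonempty $U_j$, the option
\[
\big(bq|_{U_j},\ \ b\ip{q|_{U_j}}w+2\eta|U_j|+\sigma(L+j\log3)\big).
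\]
\item \textbf{If} the outcome is null, \textbf{output} $\ip{q|_{U_{J-1}}}w$ and stop.
\item \textbf{Else}, for each $x$ in the selected $U_j$, add $b\eta q(x)$ to $w(x)$ and add $1$ to $a(x)$. If now $a(x)=B_0$, add $1$ to $j(x)$, and reset $a(x)\leftarrow0$ and $w(x)\leftarrow w_0(x)$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:aging}
If $L=O(m)$, then $k$ adaptive $m$-sparse queries on $Km$ slots can be answered at cost $O(1)$ with error $O(J\sqrt{mL})$, except with a small constant probability.
\end{lemma}
\begin{proof}
Run Algorithm~\ref{alg:aging}. A slot takes part in at most $JB_0$ alarms, so the cost is $2$, and a query causes at most $mJB_0$ alarms. We first show that few slots retire. Let $r=f+h-w$, which equals $h-z$ initially and after each reset. Define
\[
\Psi=\sum_x2^{j(x)}\big(r(x)^2+R^2+3\eta^2a(x)\big).
\]

\emph{Effect of a selection.} Condition on the past and on $h,G,z$, and ignore changes of generation for the moment. Fix $b$, put $S_{-1}=0$, and let
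\[
S_j=\sum_{x\in U_j}\big(bq(x)r(x)-2\eta-\sigma q(x)G(x)\big),\qquad V_j=e^{S_j/\sigma}.
\]
Option $(b,j)$ has weight $e^{-L}3^{-j}V_j$. Expanding $(r(x)-b\eta q(x))^2$ shows that selecting it lowers $\Psi$ by at least
\[
D_j=2\eta\sum_{i=0}^j2^i(S_i-S_{i-1})=2\eta\Big(S_j+\sum_{i=0}^{j-1}2^i(S_j-S_i)\Big).
\]
The inequality $e^y(y-y')\ge e^y-e^{y'}$ gives $V_jD_j\ge2R^2\big(2^jV_j-1-\sum_{i=0}^{j-1}2^iV_i\big)$. Since $\sum_{j>i}3^{-j}\le3^{-i}/2$,
\[
\sum_j3^{-j}V_jD_j\ge R^2\Big(\sum_j(2/3)^jV_j-3\Big)\ge R^2\Big(\sum_j3^{-j}V_j-3\Big).
\]
If $U_j$ is empty then $D_j=0$, so the inequality between the outer terms remains true when such $j$ are omitted. Summing over $b$ and normalizing, the expected decrease of $\Psi$ in one call is at least
\[
R^2\big(\Pr[\text{alarm}]-6e^{-L}\Pr[\text{null}]\big).
\]

\emph{Effect of changing generation.} Let $y=h(x)-z(x)$. When $x$ leaves generation $j$, its term in $\Psi$ changes from at least $2^{j+2}R^2$ to $2^{j+1}(y^2+R^2)$. Over the whole run, these changes add at most $2^{J+1}(y^2-R^2)_+$. Since $\Lambda=4J$ and $R\ge4J$,
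\[
\E(y^2-R^2)_+\le2\E h(x)^2+\E(2z(x)^2-R^2)_+=O(2^{-J}R^2).
\]

Initially $\E\Psi=O(NR^2)$. There are at most $k$ null outcomes, and $ke^{-L}\le N$. Altogether,
\[
\E\Psi_{\text{final}}+R^2\,\E[\text{number of alarms}]=O(NR^2).
\]
A retired slot contributes at least $2^JR^2$ to $\Psi$, so the expected number of retired slots is $O(N2^{-J})=O(m2^{-C})$. Thus at most $m$ slots retire, except with a small constant probability. We answer the retired part of each query with Theorem~\ref{thm:finite} on a table of $m$ slots. By \eqref{eq:scale}, its error is $O(\sqrt{mL})$.

\emph{Accuracy on the other slots.} Put $\theta=2\eta m+\sigma(2L+2J+\|G\|_1)$. At a call to \textsc{Select}, let $e=\ip{q|_{U_{J-1}}}r$. If $e\ne0$, option $(\mathrm{sign}(e),J-1)$ has weight at least $\exp(L+(|e|-\theta)/\sigma)$. So $\Pr[\text{null}]\,(|e|-\theta)_+\le\sigma e^{-L}$. The expected number of calls is at most $k+O(N)$, and $\sigma=O(J\sqrt{m/L})$. Summing over the outputs,
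\[
\E\sum_t(|e_t|-\theta)_+\le\sigma e^{-L}(k+O(N))=O(\sigma me^{-J})=O(A_mT_m).
\]
By \eqref{eq:noise}, $\E\|h\|_*=O(m)$ and $\E\|G\|_1=O(L)$. Also $\eta m+\sigma L=O(J\sqrt{mL})$. By Markov's inequality, the outputs are $(m,O(J\sqrt{mL}))$-close up to a constant factor. Lemma~\ref{lem:repair} turns them into answers, adding error $O(A_m)=O(\sqrt{mJL})$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sparse}(b)]
For every $m<d$, the error
\[
O\big(\log k\cdot\min\{m,\sqrt{m\log k}\}\big)
\]
is achievable: use Lemma~\ref{lem:simple} if $m\le\log k$, and Lemma~\ref{lem:aging} with $K=k$ otherwise. If $m<\log^3k$ and $k\le d^{O(1)}$, then $\log(2d/m)$ and $\log(2k/m)$ are both $\Theta(\log k)$, and we are done.

Now let $m\ge\log^3k$, and put $A'=\sqrt{mL_m}$. Considering $k\ge m^2$ and $k<m^2$ separately shows that $\log^2k=O(A')$. So Lemma~\ref{lem:gate}(b), with threshold $A'$, has error $O(A')$ and leaves at most $md$ slots.

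Regard the queries as $\lceil d\rceil$-sparse, and apply Corollary~\ref{cor:peel} with $K=m$ and $K_1=C(d/m)^{360}$. Here $M=\Omega(d/L_d)=\Omega(d^{2/3})$. So $K\le M^{10}$ unless $d$ is bounded, in which case the table is already small enough. This step adds error $O((m/d)\sqrt{dL_d})=O(A')$, and leaves $O(m(d/m)^{361})$ slots.

Finally apply Lemma~\ref{lem:aging}. We have $J=O(\log(2d/m))$ and $L=O(L_m)=O(m)$, so the total error is $O(A'\log(2d/m))$.
\end{proof}

\section{Lower Bounds via Packing and Repeated Reconstruction}\label{sec:lower}
Throughout this section the mechanism is $(\eps,0)$-private and meets its error bound with probability $9/10$. By group privacy, replacing $f$ by $f'$ changes the probability of any event by a factor of at most $e^{\|f-f'\|_1}$. Both lower bounds use random queries.

\begin{lemma}\label{lem:separate}
Let $1\le\lambda\le w$ be integers, and let $V\subseteq\{0,\pm1\}^N$ be a nonempty set of vectors with at least $w$ nonzero entries each. There are at most $4e^{3\lambda}\log(2|V|)$ queries in $\{0,1\}^N$ such that every $v\in V$ has $|\ip qv|\ge\sqrt{w\lambda}/6$ for one of them.
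\end{lemma}
\begin{proof}
By the Paley--Zygmund inequality and symmetry, a sum of $t$ random signs is at least $\sqrt t/2$ with probability at least $3/32>e^{-3}$. Split the support of $v$ into $\lambda$ blocks of size at least $w/(2\lambda)$. A random sign vector $\xi$ then has $\ip\xi v\ge\sqrt{w\lambda}/3$ with probability at least $e^{-3\lambda}$. By a union bound, some $\lceil e^{3\lambda}\log(2|V|)\rceil$ sign vectors serve all of $V$. Write each as a difference of two queries.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:finite} and~\ref{thm:sparse}(a)]
The second follows from the first by taking $N=m$. Comparing the empty database with $\lfloor1/\eps\rfloor$ copies of one element shows that the error is $\Omega(1)$. So we may assume that $d$ is large.

Let $c$ be a small constant. We may shrink the universe so that $d\le N\le e^{cd}$, since this changes $\min\{d,A_d\}$ by only a constant factor. Let $t\ge1$ be the largest integer at most $N/e$ with $t\log(N/t)\le cd$, and put $\mu=\log(N/t)$. Then $cd/2\le t\mu\le cd$ and $\mu\ge\log(N/(cd))\ge\Lambda_d$.

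A greedy code of length $t$ and distance $t/2$ over $\lfloor N/t\rfloor$ symbols gives between $e^{t\mu/3}$ and $e^{t\mu}$ sets of size $t$, whose pairwise symmetric differences have size at least $t$. For each such set $S$ take $f=s1_S$, where $s=\eps\lfloor\mu/(6\eps)\rfloor\ge\mu/12$. Its mass is at most $\nu$. Apply Lemma~\ref{lem:separate} to the differences $1_S-1_{S'}$, with $w=t$ and
\[
\lambda=\min\Big\{t,\ \Big\lfloor\tfrac13\log\frac k{12cd}\Big\rfloor\Big\}.
\]
This uses at most $k$ queries.

If the error is below $s\sqrt{t\lambda}/12$, the answers identify $S$ with probability $9/10$. On the empty database, each of these disjoint events then has probability at least $0.9e^{-t\mu/6}$. Their sum exceeds $1$, a contradiction. So the error is $\Omega(\mu\sqrt{t\min\{t,L_d\}})=\Omega(\min\{d,A_d\})$.
\end{proof}

\begin{theorem}\label{thm:adaptive}
For all $m\le d=\min\{\nu,k\}$, answering $k$ adaptive $m$-sparse queries on an infinite universe requires error $\Omega\big(\log(2d/m)\min\{m,\sqrt{m\log(2k/m)}\}\big)$.
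\end{theorem}
\begin{proof}
If $d/m$ is bounded, use the preceding bound with $N=m$. Otherwise let $I=\lfloor c\log(d/m)\rfloor\ge7$ and $N=1000\cdot128^Im$. The constant $c$ is small enough that $NI\le\nu$ and $N\le\sqrt{mk}$. Put
\[
s=\eps\lfloor I/\eps\rfloor\in[I/2,I],\qquad w=\lceil m/512\rceil,\qquad\lambda=\min\Big\{w,\ \Big\lfloor\tfrac13\log\frac{\sqrt{k/m}}{24}\Big\rfloor\Big\}.
\]
Suppose that the error is below $s\sqrt{w\lambda}/12$. We derive a contradiction, which proves the theorem.

Take $f=sb$, where $b\in\{0,1\}^N$ is uniformly random. Apply Lemma~\ref{lem:separate} to all vectors in $\{0,\pm1\}^m$ with at least $w$ nonzero entries. This gives at most $8e^{3\lambda}m$ queries for any block of at most $m$ elements. Label the block by any bit vector consistent with the answers to within the error bound, or arbitrarily if there is none. If the answers are accurate, fewer than $m/512$ labels differ from $b$.

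\emph{The analyst.} Start with $U_0=[N]$. In round $i=1,\dots,I$, split $U_{i-1}$ into $\lceil|U_{i-1}|/m\rceil$ blocks and label each block. Toss a fresh coin for every element, with heads probability $1/32$. Let $U_i$ consist of the elements of $U_{i-1}$ labelled $1$, except those with $b(x)=1$ whose coin is tails. Abort if $|U_i|>2\cdot16^{-i}N$. The analyst uses at most $3N/m$ blocks, and hence at most $24e^{3\lambda}N\le k$ queries.

\emph{Many ones survive.} Let $O_i$ count the elements of $U_i$ with $b(x)=1$. We claim that with probability at least $1/2$ the analyst does not abort, and for all $i$,
\[
|U_i|+m\le4O_i,\qquad\tfrac13\,128^{-i}N\le O_i\le16^{-i}N .
\]
For $i=0$ this fails with probability at most $9/N$. Suppose it holds for $i-1$, and the answers in round $i$ are accurate. Then at most $(|U_{i-1}|+m)/512\le O_{i-1}/128$ labels are wrong, so at least $O_{i-1}/2$ ones are labelled $1$. By Chebyshev's inequality,
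\[
O_{i-1}/128\le O_i\le O_{i-1}/16
\]
except with probability $256/O_{i-1}$. The number of zeros in $U_i$ is at most $O_{i-1}/128\le O_i$. Since also $O_i\ge m$, the induction continues and there is no abort. These failure probabilities sum to less than $1/10$, and the mechanism is inaccurate with probability at most $1/10$. This proves the claim.

\emph{Privacy forces many zeros to survive.} Let $E_x$ be the event that there is no abort and $x\in U_I$. Fix the bits and coins of all other elements. If $b(x)=1$, then $E_x$ requires all $I$ coins of $x$ to be heads. In that case the analyst follows exactly the same strategy as when $b(x)=0$. Group privacy therefore gives
\[
\Pr[E_x,\ b(x)=1]\le32^{-I}e^s\,\Pr[E_x,\ b(x)=0].
\]
Sum over $x$, using the claim on the left and the abort rule on the right:
\[
\tfrac16\,128^{-I}N\le32^{-I}e^s\cdot2\cdot16^{-I}N .
\]
Thus $e^s\ge4^I/12$, which is false because $s\le I$ and $I\ge7$.
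\end{proof}

This completes the proof of Theorem~\ref{thm:sparse}.

\section{Conclusions and Open Problems}
We have shown that adaptive sparse queries can be answered under pure privacy at the square-root rate, in linear time per query, and we have found the optimal error outside one corner of the parameter space. That corner, where $m<\min\{\eps n,\log^3k\}$ and $k$ is superpolynomial in $\eps n$, remains open. The formula of Theorem~\ref{thm:sparse}(b) cannot extend to it unchanged, because $k$ point queries already require error $\Omega(\min\{1,\log k/(\eps n)\})$ by the usual packing argument. It would also be interesting to find the exact error for every $\delta>0$, and to learn whether Theorem~\ref{thm:adaptive} holds for analysts who see the answers but do not know the database.

\end{document}
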